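\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\E}{{\mathbf E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Norms of random holomorphic sections]
{Norms of random holomorphic sections without kernel asymptotics or
L\'evy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Shiffman and Zelditch proved that a random $\lcal^2$-normalized holomorphic
or almost holomorphic section of $L^N$ has sup norm $O(\sqrt{\log N})$ and
bounded $\lcal^p$ norms, with corresponding bounds for its derivatives. We
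give a short proof of these results, including their tail estimates. It rests
on one probabilistic inequality, found by taking the Laplacian of a power of
the $\lcal^p$ norm, and one pointwise bound. The latter is Cauchy's estimate
in the holomorphic case and follows from a commutator argument in the
symplectic case.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Averages over a sphere of large dimension can be estimated by
differentiation. If $F$ is a $\ccal^2$ function on $\R^n$, homogeneous of
degree $q$, and $\E$ denotes the average over the unit sphere, then
\begin{equation}\label{euler}
\E\,\Delta F=q(q+n-2)\,\E F\,.
\end{equation}
Indeed, in polar coordinates the radial part of $\Delta$ gives the right side
and the spherical part has mean zero.

Our aim is to derive from (\ref{euler}) the norm estimates of Shiffman and
Zelditch \cite{SZ3}. These concern three {\it complex ensembles\/} $\hcal_N$
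on a compact manifold $M$ of real dimension $2m$:
\begin{enumerate}
\item[i)] polynomials of degree at most $N$ on $\C^m$, with the Fubini-Study
inner product;
\item[ii)] the holomorphic sections $H^0(M,L^N)$, where $L$ is a positive
hermitian line bundle;
\item[iii)] the almost holomorphic sections $H^0_J(M,L^N)$ of Boutet de Monvel
and Guillemin, where $M$ is symplectic.
\end{enumerate}
We write $d_N=\dim\hcal_N$, consider only those $N\ge1$ with $d_N\geq 1$, and
let $\nu_N$ be the uniform probability measure on the unit sphere $S\hcal_N$.
Norms are taken with respect to the volume measure of $M$, scaled to have mass
one.

The main result is the sup norm estimate \cite[Theorem~1.1]{SZ3}.

\begin{theo}\label{sup}
For each complex ensemble there is a constant $C$ such that
$$\nu_N\left\{s\in S\hcal_N:\ \|s\|_\infty>C\sqrt{\la\log N}\right\}\le
N^{-\la}\qquad(\la\ge1,\ N\ge8)\,.$$
\end{theo}

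Taking $\la=2$ and applying the Borel-Cantelli lemma to the product measure
$\prod\nu_N$, we get:

\begin{cor}
Almost every sequence $s_N\in S\hcal_N$ has
$\|s_N\|_\infty=O(\sqrt{\log N})$.
\end{cor}

Bounds of this kind begin with Salem and Zygmund \cite{SaZ} and Kahane
\cite{K}. The proof in \cite{SZ3} covers $M$ by small balls and uses the
diagonal expansion of the Szeg\"o kernel together with Tian's almost isometry
theorem. Feng and Zelditch \cite{FZ} found the sharp constant in the
holomorphic case, using entropy methods and off-diagonal asymptotics. The
shortest earlier arguments we know are those of Burq and Lebeau
\cite[\S2.1]{BL}, for sums of Laplace eigenfunctions, and of Bayraktar and
Ki\c{s}isel \cite[\S3.2]{BK}, for holomorphic sections. Both take a union bound
over a net and import their pointwise estimates, from the local Weyl law and
from the Bergman kernel expansion respectively. Here the pointwise estimates
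are proved directly, and Theorem \ref{sup} comes from the same inequality as
the following form of \cite[Theorem~1.3]{SZ3}.

\begin{theo}\label{lp}
For each complex ensemble there is a constant $\kappa$ such that, for
$2\le p<\infty$ and $r\ge0$,
$$\nu_N\left\{s\in S\hcal_N:\ \|s\|_p>\kappa\sqrt p+r\right\}\le
\exp\left(-p-\kappa^{-2}r^2d_N^{2/p}\right).$$
For $N$ sufficiently large one may take $\kappa=e$.
\end{theo}

Since $d_N\asymp N^m$, the right side is at most $\exp(-cr^2N^{2m/p})$. Thus
$\|s_N\|_p=O(1)$ almost surely, and the case $r=0$ shows that the median of
$\|s\|_p$ is at most $\kappa\sqrt p$. The proofs of such bounds in
\cite{SZ3,BL} estimate a median and a Lipschitz constant and then invoke
L\'evy's concentration inequality. We obtain the whole tail from
(\ref{euler}).

The derivative estimates of \cite[Theorem~1.4]{SZ3} need no further idea.

\begin{theo}\label{ck}
For each complex ensemble and each $k\ge0$ there is a constant $C_k$ such
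that, for $\la\ge1$ and $N\ge8$,
$$\nu_N\left\{s\in S\hcal_N:\ \|\nabla^ks\|_\infty+\|\nabla^k\dbar
s\|_\infty>C_k\sqrt{\la N^k\log N}\right\}\le N^{-\la}\,.$$
In particular, both norms are almost surely $O(\sqrt{N^k\log N})$.
\end{theo}

As in the proof in \cite{SZ3}, the threshold contains an unspecified factor
depending on $k$. If $s$ is Gaussian in $\hcal_N$, then $s/\|s\|_2$ has law
$\nu_N$, so all three theorems also apply to normalized Gaussian sections. The
real ensembles, which are mentioned but not treated in \cite{SZ3}, are not
treated here either.

For ensembles (i) and (ii), the only non-elementary fact we use is the leading
term of the Riemann-Roch formula. For (iii) we also use two properties from the
definition of $H^0_J(M,L^N)$, stated in \S\ref{s-ac}, and the basic calculus of
pseudodifferential operators.

\section{Notation and background}

Constants $C,c>0$ may change from line to line. They may depend on the ensemble
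and on the operators being applied, but not on $N$, $s$, $p$ or $\la$.

All the probability in this paper is contained in the next lemma. Up to
constants, its conclusion is a familiar consequence of L\'evy's inequality. The
proof is related to the use of second derivatives of $\lcal^p$ norms in
martingale inequalities \cite{P}, and to the proof of the matrix Khintchine
inequality by Gaussian integration by parts \cite{T}.

\begin{lem}\label{moment}
Let $\hcal$ be a complex Hilbert space of dimension $d$, with uniform
probability measure $\nu$ on its unit sphere. Let $X$ be a compact space with a
probability measure, let $2\le p<\infty$, and let $T:\hcal\to\ccal^0(X)$ be a
linear map with
$$\|Ts\|_\infty\le a\|s\|\,,\qquad\|Ts\|_p\le b\|s\|\,.$$
Then for every $\tau\ge0$,
$$\nu\left\{s:\ \|Ts\|_p^2>e^2\,\frac{pa^2+\tau b^2}{2d}\right\}\le
e^{-p-\tau}\,.$$
\end{lem}

\begin{proof}
Assume $T\ne0$, and put $f(s)=\|Ts\|_p$ and $q=p+\tau$. The function $f^q$ is
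$\ccal^2$ on $\hcal=\R^{2d}$. This is clear if $q=2$. If $q>2$, it descends to
$\hcal/\ker T$, where it is $\ccal^2$ off the origin and homogeneous of degree
greater than $2$.

A complex linear form $\ell$ satisfies
$\Delta|\ell|^p=p^2\|\ell\|^2|\ell|^{p-2}$. Apply this to $\ell(s)=Ts(x)$ and
integrate over $X$. By H\"older's inequality,
$$\Delta f^p\le p^2a^2\int_X|Ts|^{p-2}\le p^2a^2f^{p-2}\,.$$
Since $f$ is $b$-Lipschitz, the chain rule gives, on the dense set $\{f>0\}$,
$$\Delta f^q=\frac qp\,f^{q-p}\Delta f^p+q(q-p)f^{q-2}|\nabla f|^2\le
q\,(pa^2+\tau b^2)\,f^{q-2}\,.$$
By (\ref{euler}) and H\"older's inequality again,
$$2d\,\E f^q\le(pa^2+\tau b^2)\,\E f^{q-2}\le(pa^2+\tau b^2)\,(\E
f^q)^{1-2/q}\,.$$
Hence $(\E f^q)^{2/q}\le(pa^2+\tau b^2)/(2d)$, and Markov's inequality for
$f^q$ finishes the proof.
\end{proof}

\subsection{Complex ensembles}

In all cases $(M,\omega)$ is a compact symplectic manifold with a compatible
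almost complex structure $J$ and the associated Riemannian metric. The
hermitian line bundle $L$ has a metric connection whose curvature satisfies
$\frac i2\Theta_L=\omega$. We write $\nabla$ for the induced connections on
$L^N\otimes(T^*M)^{\otimes k}$, and $\dbar s$ for the $(0,1)$ part of $\nabla
s$. In case (ii), $J$ is integrable and $\hcal_N=\ker\dbar$. Case (i) is the
example $\mathcal O(1)\to\C\mathbb P^m$.

Let $X\subset L^*$ be the unit circle bundle, with connection form $\alpha$ and
the invariant probability measure lying over that of $M$. Sections of $L^N$ are
identified with the functions on $X$ satisfying $D_\theta s=Ns$, where
$D_\theta=-i\,\partial/\partial\theta$. This identification preserves
$\lcal^p$ norms, and it turns $\nabla_V$ into the horizontal lift of the vector
field $V$, which we also call $V$. We fix finitely many real vector fields
$V_j$ that span $TM$ at every point, and let $\bar Z_j$ be their $(0,1)$ parts.

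Put $v=\int_M\omega^m/m!=\pi^mc_1(L)^m/m!$. The Riemann-Roch formula (see
\cite[\S14]{BG} for case (iii)) gives
\begin{equation}\label{RR}
d_N=(1+o(1))\,\pi^{-m}v\,N^m\,.
\end{equation}

\subsubsection{Almost complex ensembles}\label{s-ac}

When $J$ is not integrable, the lift $\dbar_b$ of $\dbar$ to $X$ is replaced by
an $S^1$-invariant classical pseudodifferential operator $\bar D_0$ of order
one. The space $\hcal_N=H^0_J(M,L^N)$ consists of the smooth sections of $L^N$
that it annihilates. See \cite[Appendix, Theorem~5.9]{BG}, and the accounts in
\cite[\S1.3]{SZ1} and \cite[\S2]{SZ2}. Let
$$\Sigma=\{(x,r\alpha_x):x\in X,\ r>0\}\subset T^*X\,.$$
Of the defining properties of $\bar D_0$, we use the following two.
\begin{enumerate}
\item[(a)] The principal symbol of $\bar D_0-\dbar_b$ vanishes to second order
on $\Sigma$.
\item[(b)] The orthogonal projector $\Pi$ onto $\ker\bar D_0$ has its wave
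front relation in the diagonal of $\Sigma\times\Sigma$. Thus $A\Pi$ is
smoothing for every pseudodifferential operator $A$ whose microsupport misses
$\Sigma$.
\end{enumerate}

\subsection{Pointwise bounds}

The following lemma takes the place of the Szeg\"o kernel asymptotics.

\begin{lem}\label{point}
For each complex ensemble, each $k\ge0$ and all $s\in\hcal_N$,
$$\|\nabla^ks\|_\infty+\|\nabla^k\dbar s\|_\infty\le
C_kN^{(m+k)/2}\|s\|_2\,.$$
\end{lem}

\begin{proof}[Proof in the holomorphic case]
This is the standard Cauchy estimate. About any point of $M$ take holomorphic
coordinates $z$ and a holomorphic frame $e_L$ with $|e_L|^2=e^{-\phi}$. After
multiplying $e_L$ by the exponential of an affine function, we have $\phi(0)=0$
and $d\phi(0)=0$. By compactness, these choices can be made with uniform bounds
on all derivatives. Write $s=fe_L^N$. On the ball $|z|\le cN^{-1/2}$ the
function $N\phi$ is bounded, so the Cauchy estimates on that ball give
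$$|\partial^\beta f(0)|\le CN^{(m+|\beta|)/2}\|s\|_2\,.$$
In this frame $\nabla=d-N\partial\phi$. Hence $\nabla^ks(0)$ is a sum, with
bounded coefficients, of terms $\partial^\beta
f(0)\prod_i\big(N\partial^{\gamma_i}_{z,\bar z}\phi(0)\big)$ with
$|\beta|+\sum|\gamma_i|\le k$. In a nonzero term each $|\gamma_i|\ge2$, so
there are at most $(k-|\beta|)/2$ factors of $N$.
\end{proof}

In the symplectic case we first prove $\lcal^2$ bounds, by the usual ordering
argument for creation and annihilation operators. The weights below are those
of Boutet de Monvel's calculus \cite{Bo}, though we need none of its theorems.

\begin{proof}[Proof in the almost holomorphic case]
Let $\|s\|_2=1$, and let $\Psi^r$ denote the classical pseudodifferential
operators on $X$ of integer order $r$. Those whose microsupport misses $\Sigma$
form a two-sided ideal. For $A$ in this ideal, (b) shows that
$As=N^{-j}AD_\theta^j\Pi s$ is $O(N^{-j})$ in $\lcal^2$ for every $j$. We may
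therefore compute modulo this ideal, and we write $\equiv$ when doing so. For
any $A\in\Psi^r$ we have
\begin{equation}\label{order}
\|As\|_2\le CN^r\,.
\end{equation}
Indeed, $AD_\theta^{-r}\in\Psi^0$ if $r\le0$. If $r>0$, then $A\equiv
A_0D_\theta^r$ with $A_0\in\Psi^0$, because $D_\theta$ is elliptic on $\Sigma$.

Call $P\in\Psi^1$ {\it horizontal\/} if its principal symbol vanishes on
$\Sigma$. Let $D_j$ be the contraction of $\bar D_0$ with $\bar Z_j$, so that
$D_js=0$. The symbols of the $V_j$ vanish on $\Sigma$, and their differentials
span its conormal bundle. By (a), the same holds for the $D_j-D_j^*$, since
$\bar Z_j-\bar Z_j^*$ has the same principal symbol as $V_j$. Taylor's formula
for symbols near $\Sigma$, with a partition of unity, now gives
\begin{align}
P&\equiv\sum_jE_j(D_j-D_j^*)+R\qquad\text{for each horizontal }P,\label{div1}\\
\bar Z_j&\equiv D_j+\sum_{a,b}A_{jab}V_aV_b+R_j\,,\label{div2}
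\end{align}
where $E_j,R,R_j\in\Psi^0$ and $A_{jab}\in\Psi^{-1}$. The second formula uses
(a) once more.

A {\it word\/} is a product in which each factor is either a horizontal
operator, counted with weight $\frac12$, or an element of some $\Psi^r$,
counted with weight $r$. We claim that a word $W$ of total weight $w$ satisfies
\begin{equation}\label{word}
|\langle Ws,s\rangle|\le CN^w\,.
\end{equation}
We use induction on the number of factors of weight $\frac12$. If there are
none, apply (\ref{order}). Otherwise substitute (\ref{div1}) for one of them.
The term containing $R$ is covered by the inductive hypothesis. In the other
terms, commute $D_j$ to the right end of the word, or $D_j^*$ to the left end.
There it contributes nothing to $\langle Ws,s\rangle$, because $D_js=0$. Each
commutator produced along the way replaces either two factors of weight
$\frac12$ by an element of $\Psi^1$, or one such factor and an element of
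$\Psi^r$ by an element of $\Psi^r$. In both cases the number of factors of
weight $\frac12$ drops and the total weight does not increase. This proves
(\ref{word}).

Applying (\ref{word}) to $W^*W$ gives $\|Ws\|_2\le CN^w$. By (\ref{div2}),
$\bar Z_j$ acts on $s$ as a sum of words of weight zero. Therefore, for every
$k$,
$$\|t\|_2\le CN^{k/2}\qquad\text{if}\quad t=V_{j_1}\cdots V_{j_k}s\quad
\text{or}\quad t=V_{j_1}\cdots V_{j_k}\bar Z_js\,.$$

Finally, $|t|^2$ is a function on $M$. By the Leibniz rule, the Cauchy-Schwarz
inequality and the bounds just proved, its derivatives of order at most $2m$
have $\lcal^1$ norm $O(N^{k+m})$. Every $g\in\ccal_c^\infty(\R^{2m})$ satisfies
$\sup|g|\le\int|\partial_1\cdots\partial_{2m}g|$, so a partition of unity on
$M$ yields $\sup|t|^2\le CN^{k+m}$. The components of $\nabla^ks$ and
$\nabla^k\dbar s$ are combinations of such $t$, involving at most $k$ of the
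$V_j$, with smooth coefficients independent of $N$. The lemma follows.
\end{proof}

In particular, by (\ref{RR}),
\begin{equation}\label{BN}
B_N:=\sup_{s\in S\hcal_N}\|s\|_\infty^2\le CN^m\le C'd_N\,.
\end{equation}

\section{$\lcal^\infty$ norms: Proof of Theorem \ref{sup}}\label{s-sup}

As in \cite{SaZ,K}, we use the fact that $|s|$ stays close to its maximum on a
set whose measure is at least a negative power of $N$.

\begin{proof}
Put $p=\la\log N\ge2$, and let $s\in S\hcal_N$. By Lemma \ref{point}, $|s|$ has
Lipschitz constant at most $CN^{(m+1)/2}$. Hence $|s|\ge\|s\|_\infty-1$ on a
ball of measure at least $cN^{-m(m+1)}$. Since $N^{1/p}\le e$,
$$\|s\|_\infty\le1+\big(c^{-1}N^{m(m+1)}\big)^{1/p}\|s\|_p\le1+C\|s\|_p\,.$$
Apply Lemma \ref{moment} with $Ts=s$, $a^2=b^2=B_N$ and $\tau=0$. By
(\ref{BN}), it gives $\|s\|_p\le C\sqrt p$ outside a set of measure at most
$e^{-p}=N^{-\la}$.
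\end{proof}

\subsection{A shortcut in the holomorphic case}

For ensembles (i) and (ii) even the derivative bound can be dropped. If
$s\in\hcal_N$, then $s^n\in\hcal_{nN}$, so (\ref{BN}) gives
$$\|s\|_\infty^{2n}\le C(nN)^m\|s\|_{2n}^{2n}\,.$$
This is the classical way of proving Nikolskii's inequality. For
$n=\lceil\la\log N\rceil$ it says that $\|s\|_\infty\le C\|s\|_{2n}$, and Lemma
\ref{moment} with $p=2n$ completes the proof. In the holomorphic case, then,
Theorem \ref{sup} needs only the mean value inequality, the dimension count
(\ref{RR}) and the identity (\ref{euler}).

\section{$\lcal^p$ norms: Proof of Theorem \ref{lp}}

\subsection{The tail estimate}

By (\ref{BN}) there is a constant $K\ge1$ with $B_N\le2Kd_N$. As in \cite{BL},
we use the inequality $\|s\|_p\le\|s\|_\infty^{1-2/p}\|s\|_2^{2/p}$. It shows
that Lemma \ref{moment} applies to $Ts=s$ with
$$a^2=2Kd_N\,,\qquad b^2=2Kd_N^{1-2/p}\,.$$
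Put $\kappa=e\sqrt K$ and $\tau=\kappa^{-2}r^2d_N^{2/p}$. The lemma then reads
$$\nu_N\left\{\|s\|_p^2>\kappa^2p+r^2\right\}\le
\exp\left(-p-\kappa^{-2}r^2d_N^{2/p}\right),$$
which implies the stated inequality.

\subsection{The value of the constant}

It remains to see that $K=1$ is allowed for large $N$. This serves only to make
the bound on the median independent of $M$ and $L$. We use the rescaling
argument familiar from local holomorphic Morse inequalities \cite{Be}.

\begin{lem}
$\limsup_{N\to\infty}B_N/d_N\le1$.
\end{lem}

\begin{proof}
Choose $s_N\in S\hcal_N$ and $x_N\in M$ with $|s_N(x_N)|^2=B_N$. Take geodesic
coordinates $z\in\C^m$ given by a unitary basis at $x_N$, trivialize $L$ by
radial parallel transport, and set
$$u_N(z)=d_N^{-1/2}s_N(z/\sqrt N)\,.$$
In the dilated coordinates, $J$ tends to the standard structure and the
connection form of $L^N$ tends to $\frac12\sum(z_jd\bar z_j-\bar z_jdz_j)$,
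locally uniformly. By Lemma \ref{point}, $u_N$ and its covariant derivative are
locally uniformly bounded, and the $(0,1)$ part of that derivative is
$O(N^{-1/2})$. Hence $(\partial/\partial\bar z_j+z_j/2)u_N\to0$ locally
uniformly.

By the Arzel\`a-Ascoli theorem, a subsequence realizing the $\limsup$ converges
locally uniformly to $fe^{-|z|^2/2}$ with $f$ entire. The integral of $|u_N|^2$
over any fixed ball is at most $(1+o(1))vN^m/d_N$, which tends to $\pi^m$ by
(\ref{RR}). The mean value inequality now gives
$$\pi^m|f(0)|^2\le\int_{\C^m}|f|^2e^{-|z|^2}\le\pi^m\,,$$
and $|f(0)|^2=\limsup B_N/d_N$.
\end{proof}

This completes the proof of Theorem \ref{lp}.

\begin{rem}
If the volume form $\omega^m/m!$ is not normalized, the ratio $\|s\|_p/\|s\|_2$
is multiplied by $v^{1/p-1/2}$. Since $c_1(L)^m$ is a positive integer,
$v\ge\pi^m/m!$. Thus for large $N$ the constant $\alpha(p,m)$ of
\cite[Theorem~1.3]{SZ3} can be taken to be $e\sqrt p\,(m!/\pi^m)^{1/2-1/p}$.
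\end{rem}

\section{$\ccal^k$ norms: Proof of Theorem \ref{ck}}

Let $T$ be one of the finitely many maps
$$s\mapsto N^{-k/2}(\nabla^ks)(V_{j_1},\dots,V_{j_k})\,,\qquad
s\mapsto N^{-k/2}(\nabla^k\dbar s)(V_{j_0},\dots,V_{j_k})\,.$$
Each is a linear map from $\hcal_N$ to sections of $L^N$, and Lemma \ref{point}
gives
$$\|Ts\|_\infty\le CN^{m/2}\,,\qquad\|\nabla Ts\|_\infty\le
CN^{(m+1)/2}\qquad(s\in S\hcal_N)\,.$$
The proof of Theorem \ref{sup} used no other property of the map $s\mapsto s$.
Therefore
$$\nu_N\left\{\|Ts\|_\infty>C\sqrt{\la\log N}\right\}\le N^{-\la}\qquad
(\la\ge1,\ N\ge8)\,.$$
Since the $V_j$ span $TM$,
$$\|\nabla^ks\|_\infty+\|\nabla^k\dbar s\|_\infty\le
CN^{k/2}\max_T\|Ts\|_\infty\,.$$
If there are $n$ maps $T$, replace $\la$ by $n\la$ and add the probabilities.
The sum is at most $nN^{-n\la}\le N^{-\la}$.\qed

\end{document}
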